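\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\At}{\widetilde A}
\newcommand{\Gammat}{\widetilde\Gamma}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Poles of $M$-functions]{Poles of $M$-functions and isolated eigenvalues of non-selfadjoint extensions, without Kre\u{\i}n's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For extensions of an adjoint pair of operators, Brown, Marletta, Naboko and Wood identified the isolated eigenvalues of finite algebraic multiplicity with the poles of finite multiplicity of the $M$-function, at points in the resolvent sets of auxiliary extensions. They also showed that the poles of the $M$-function and of the resolvent have the same order. We give a short proof of this theorem which needs no Kre\u{\i}n formula, solution operator or Green identity. The method also recovers the sizes of the Jordan blocks from the $M$-function.
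\end{abstract}

\maketitle

\section{Introduction}

Boundary triplets describe the extensions of an operator by abstract boundary conditions, and the associated $M$-function plays the part of the Dirichlet to Neumann map. For symmetric operators the theory of this function is due largely to Derkach and Malamud \cite{DM}. Triplets for an adjoint pair $A,\At$ go back to Vainerman \cite{Vai} and to Lyantze and Storozh \cite{LS}. The corresponding $M$-functions and Kre\u{\i}n resolvent formulae were developed by Malamud and Mogilevskii \cite{MM}; see \cite{BGW,Beh} for later work.

Let $A_B$ be the extension with boundary condition $\Gamma_1u=B\Gamma_2u$, with resolvent $R_B$ and $M$-function $M_B$. The main result of Brown, Marletta, Naboko and Wood \cite[Theorem 4.10]{BMNW} concerns a point $\mu$ which, for some $C$, lies in $\rho(A_C)$ and in one of $\rho(A_{B\pm C})$. It says that $\mu$ is an isolated eigenvalue of $A_B$ of finite algebraic multiplicity exactly when it is a pole of $M_B$ of finite multiplicity, and that the poles of $R_B$ and $M_B$ then have the same order.

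Their proof expresses each of the two functions through the other. The shortest earlier route known to us does the same, using the improved Kre\u{\i}n formula of Brown, Hinchcliffe, Marletta, Naboko and Wood \cite[Theorem 2.6]{BHMNW},
\[
R_B(\lambda)=R_C(\lambda)-S_{\lambda,C}\bigl(I+(B-C)M_B(\lambda)\bigr)(C-B)\Gamma_2R_C(\lambda),
\]
which already makes the assumption on $A_{B\pm C}$ unnecessary. On that route one expresses $M_B$ through $R_B$, constructs the solution operator $S_{\lambda,C}$ of the auxiliary boundary value problem, proves that it is analytic, and derives the formula. Multiplicities and Jordan chains have since been studied through the index of operator functions by Behrndt, Gesztesy, Holden and Nichols \cite{BGHN} and, for elliptic operators, through Green's identity by Behrndt and ter Elst \cite{BE}.

We keep only the first of these four steps, which amounts to the definition of $M_B$. There is no need to reconstruct the resolvent from $M_B$: it suffices to know that no vector of the spectral subspace at $\mu$ is invisible from the boundary. This follows from a single observation,
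\[
\Gamma_2R_B(\lambda)x=0\quad\Longrightarrow\quad R_B(\lambda)x=R_C(\lambda)x,
\]
because a vector whose boundary values vanish satisfies every boundary condition.

Some of the ingredients are borrowed. Identity \eqref{eq:M} appears in the proof of \cite[Theorem 4.4]{BMNW}. Injectivity of the boundary map on eigenvectors is used there and by Behrndt and Rohleder \cite[Theorem 3.2]{BR}; Lemma \ref{lem:key} is a counterpart for a whole spectral subspace, not assumed finite-dimensional. In systems theory its conclusion is called observability, and the Hankel factorization in Section \ref{sec:further} is the classical one from the theory of minimal realizations (see \cite{BGKR}).

The paper contains the following results:
\begin{itemize}
\item[i.] the theorem described above, assuming only $\mu\in\rho(A_C)$ (Theorem \ref{thm:main});
\item[ii.] its companion under a unique continuation hypothesis \cite[Theorem 4.4]{BMNW}, with a formula determining the Jordan blocks (Theorem \ref{thm:jordan});
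\item[iii.] a proof that the first result remains true if poles are understood in terms of a local analytic extension of $M_B$ (Proposition \ref{prop:cont}).
\end{itemize}
The proof of the first does not depend on the other two.

\section{Basic concepts and notation}

We work in the following setting.
\begin{enumerate}
\item $A$ and $\At$ are closed, densely defined operators in a complex Hilbert space $H$, with $A\subseteq\At^*$. The space $D(\At^*)$ carries the graph norm.
\item $\Gamma_1:D(\At^*)\to\cH$ and $\Gamma_2:D(\At^*)\to\cK$ are the boundary operators on $D(\At^*)$ of a boundary triplet for this pair. Until Section \ref{sec:further} we use only that they are bounded linear maps into Hilbert spaces.
\end{enumerate}

\begin{definition}
For $B\in\cL(\cK,\cH)$ put $\Gamma_B=\Gamma_1-B\Gamma_2$ and $A_B=\At^*|_{\ker\Gamma_B}$. For $\lambda\in\rho(A_B)$ put $R_B(\lambda)=(A_B-\lambda)^{-1}$, and let $M_B(\lambda):\Ran\Gamma_B\to\cK$ be given by
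\[
M_B(\lambda)\Gamma_Bu=\Gamma_2u,\qquad u\in\ker(\At^*-\lambda).
\]
\end{definition}

Given $w\in D(\At^*)$, there is exactly one $u\in\ker(\At^*-\lambda)$ with $w-u\in\ker\Gamma_B$, namely $u=w-R_B(\lambda)(\At^*-\lambda)w$. So the definition makes sense, and it says that
\begin{equation}\label{eq:M}
M_B(\lambda)\Gamma_Bw=\Gamma_2w-\Gamma_2R_B(\lambda)(\At^*-\lambda)w,\qquad w\in D(\At^*).
\end{equation}
Since $\At^*R_B(\lambda)=I+\lambda R_B(\lambda)$, the resolvent is analytic with values in $\cL(H,D(\At^*))$. Hence boundary operators may be applied term by term to its Taylor and Laurent series, and $M_B(\cdot)\Gamma_B$ is analytic with values in $\cL(D(\At^*),\cK)$.

\begin{definition}\label{def:pole}
Let $\rho(A_B)$ contain a punctured neighbourhood of $\mu$. The Laurent coefficients of $M_B(\cdot)\Gamma_B$ at $\mu$ vanish on $\ker\Gamma_B$, so its principal part has the form
\[
\sum_{k=0}^\infty\frac{L_k\Gamma_B}{(\lambda-\mu)^{k+1}},\qquad L_k:\Ran\Gamma_B\to\cK .
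\]
The \emph{order} of $M_B$ at $\mu$ is the least $n\in\{0,1,\dots,\infty\}$ such that $L_k=0$ for all integers $k\ge n$. The point $\mu$ is a \emph{pole} of $M_B$ if $0<n<\infty$. The pole has \emph{finite multiplicity} if every $L_k$ has finite rank.
\end{definition}

The $L_k$ are just the singular Laurent coefficients of $M_B$, so this is the usual notion of a finitely meromorphic function (cf.\ \cite[Definition 2.1]{BGHN}). Keeping the factor $\Gamma_B$ spares us any assumption on $\Ran\Gamma_B$.

We shall need the textbook expansion of a resolvent \cite[Section III.6.5]{Kato}.

\begin{proposition}\label{prop:kato}
Let $\rho(A_B)$ contain a punctured neighbourhood of $\mu$, and let $P=-\frac1{2\pi i}\oint R_B(\lambda)\,d\lambda$ be the Riesz projection for a small circle about $\mu$. Then $H_\mu:=\Ran P$ is contained in $D(A_B)$, and $N:=(A_B-\mu)|_{H_\mu}$ is a bounded quasinilpotent operator in $H_\mu$. The principal part of $R_B$ at $\mu$ is
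\begin{equation}\label{eq:R}
R_B(\lambda)P=-\sum_{k=0}^\infty\frac{N^kP}{(\lambda-\mu)^{k+1}} .
\end{equation}
\end{proposition}

The order of $R_B$ at $\mu$ is thus the least $m\ge0$ with $N^mP=0$, or $\infty$ if there is none. By definition, $\mu$ is an isolated eigenvalue of finite algebraic multiplicity if $0<\dim H_\mu<\infty$. In that case $N$ is nilpotent, so $0<m<\infty$.

\section{Poles and isolated eigenvalues}

We begin by showing that the spectral subspace can be seen from the boundary.

\begin{lemma}\label{lem:key}
In the situation of Proposition \ref{prop:kato}, let $\mu\in\rho(A_C)$ for some $C\in\cL(\cK,\cH)$. If $x\in H_\mu$ and $\Gamma_2N^kx=0$ for all $k\ge0$, then $x=0$.
\end{lemma}

\begin{proof}
For $\lambda\ne\mu$ near $\mu$, the vector $u=R_B(\lambda)x$ has $\Gamma_2u=0$ by \eqref{eq:R}, and so $\Gamma_1u=B\Gamma_2u=0$. Hence $u\in D(A_C)$, which gives $R_B(\lambda)x=R_C(\lambda)x$. The left side has residue $-x$ at $\mu$, and the right side is analytic there.
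\end{proof}

The main theorem now follows by reading \eqref{eq:M} in both directions.

\begin{theorem}\label{thm:main}
Let $B,C\in\cL(\cK,\cH)$ and $\mu\in\rho(A_C)$. The following are equivalent:
\begin{enumerate}
\item $A_B$ has an isolated eigenvalue of finite algebraic multiplicity at $\mu$;
\item $M_B$ has a pole of finite multiplicity at $\mu$.
\end{enumerate}
When they hold, the poles of $R_B$ and $M_B$ at $\mu$ have equal orders.
\end{theorem}

\begin{proof}
Under either condition $\rho(A_B)$ contains a punctured neighbourhood of $\mu$. Let $m$ and $n$ be the orders of $R_B$ and $M_B$ at $\mu$.

Inserting the principal part \eqref{eq:R} into \eqref{eq:M} gives
\begin{equation}\label{eq:L}
L_k\Gamma_B=\Gamma_2N^kQ,\qquad\text{where}\quad Q=P(\At^*-\mu)-NP:D(\At^*)\to H_\mu .
\end{equation}
Therefore $n\le m$ and $\rank L_k\le\dim H_\mu$.

Now suppose $n<\infty$, and put $V=\Ran L_0+\dots+\Ran L_{n-1}$. For $x\in H_\mu$, take $w=R_C(\lambda)x$ in \eqref{eq:M}:
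\[
M_B(\lambda)\Gamma_BR_C(\lambda)x=\Gamma_2R_C(\lambda)x+\sum_{k=0}^\infty\frac{\Gamma_2N^kx}{(\lambda-\mu)^{k+1}} .
\]
As $R_C$ is analytic at $\mu$, the principal part of the left side has order at most $n$ and coefficients in $V$. So $\Gamma_2N^kx$ lies in $V$ for all $k$ and vanishes for $k\ge n$. Lemma \ref{lem:key} now shows both that $N^nx=0$ and that $x\mapsto(\Gamma_2N^kx)_{k=0}^{n-1}$ embeds $H_\mu$ in $V^n$. Therefore $m\le n$ and $\dim H_\mu\le\dim V^n$.

Thus $m=n$. When this number is finite, $H_\mu$ is finite-dimensional if and only if all $L_k$ have finite rank. Since $m>0$ exactly when $H_\mu\neq\{0\}$, the theorem follows.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Each of the two alternative hypotheses of \cite[Theorem 4.10]{BMNW} includes $\mu\in\rho(A_C)$, so that result is contained in Theorem \ref{thm:main}.
\item The proof gives $m=n$ at every isolated point of $\sigma(A_B)$ lying in $\rho(A_C)$, including poles of infinite multiplicity and essential singularities.
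\item The form of the auxiliary boundary condition was not used. In place of $A_C$ one may take any restriction of $\At^*$ whose domain contains $\ker\Gamma_1\cap\ker\Gamma_2$ and whose resolvent set contains $\mu$.
\end{enumerate}
\end{remark}

\section{Jordan blocks and analytic extension of the $M$-function}\label{sec:further}

For the two supplements below we recall further properties of a boundary triplet \cite[Proposition 2.1]{BMNW}. There are maps $\Gammat_1:D(A^*)\to\cK$ and $\Gammat_2:D(A^*)\to\cH$, bounded in the graph norm, such that
\begin{equation}\label{eq:Green}
(\At^*u,v)-(u,A^*v)=(\Gamma_1u,\Gammat_2v)-(\Gamma_2u,\Gammat_1v)
\end{equation}
for $u\in D(\At^*)$ and $v\in D(A^*)$. Moreover, $D(A)=\ker\Gamma_1\cap\ker\Gamma_2$ and $D(\At)=\ker\Gammat_1\cap\ker\Gammat_2$.

The unique continuation hypotheses of \cite{BMNW} require that $\At^*-\mu$ and $A^*-\overline\mu$ have no non-zero null vectors with vanishing boundary values. In other words,
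\begin{equation}\label{eq:UC}
\ker(A-\mu)=\ker(\At-\overline\mu)=\{0\}.
\end{equation}
The second kernel is the orthogonal complement of $\Ran(\At^*-\mu)$. In particular, \eqref{eq:UC} holds whenever $\mu\in\rho(A_C)$ for some $C$.

\begin{theorem}\label{thm:jordan}
Suppose that $A_B$ has an isolated eigenvalue of finite algebraic multiplicity at $\mu$, that $R_B$ has order $m$ there, and that \eqref{eq:UC} holds. Then $M_B$ has a pole of finite multiplicity and of order $m$ at $\mu$, and
\[
\rank\,(L_{i+j+s})_{i,j=0}^{m-1}=\rank N^s,\qquad s=0,1,\dots,m .
\]
\end{theorem}

\begin{proof}
Formula \eqref{eq:L} did not involve $A_C$. It shows that the $L_k$ have finite rank and vanish for $k\ge m$, and that $(L_{i+j+s}\Gamma_B)_{i,j}=FN^sG$, where $F:H_\mu\to\cK^m$ and $G:D(\At^*)^m\to H_\mu$ are given by
\[
Fx=(\Gamma_2N^ix)_{i=0}^{m-1},\qquad G(w_j)_{j=0}^{m-1}=\sum_{j=0}^{m-1}N^jQw_j .
\]
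If $x\ne0$, the last non-zero vector among the $N^ix$ is an eigenvector of $A_B$. It is not annihilated by $\Gamma_2$, as it would then lie in $\ker(A-\mu)$. So $F$ is injective. Next, $Q+NP=P(\At^*-\mu)$ has dense range in the finite-dimensional space $H_\mu$, whence $H_\mu=\Ran Q+NH_\mu$. Iterating this and using $N^m=0$ shows that $G$ is surjective. The rank formula follows, and for $s=m-1$ it gives $L_{m-1}\ne0$.
\end{proof}

\begin{remark}
The case $s=0$ gives the algebraic multiplicity of $\mu$. The number of Jordan blocks of size greater than $s$ is $\rank N^s-\rank N^{s+1}$, so the principal part of $M_B$ determines all the block sizes.
\end{remark}

As in \cite{BMNW}, the $M$-function has been defined on $\rho(A_B)$ only, so a pole is surrounded by points of $\rho(A_B)$. One might ask instead only that $M_B$ extend analytically to a small punctured disc $\Omega$ about $\mu$ which meets $\rho(A_B)$. Under the hypothesis of Theorem \ref{thm:main} this makes no difference.

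\begin{proposition}\label{prop:cont}
Let $\Omega\subseteq\rho(A_C)$ be a connected open set which meets $\rho(A_B)$. Suppose that for each $f\in\Ran\Gamma_B$ the restriction of $M_B(\cdot)f$ to $\Omega\cap\rho(A_B)$ extends analytically to $\Omega$. Then $\Omega\subseteq\rho(A_B)$.
\end{proposition}

\begin{proof}
Otherwise some sequence $\lambda_j\in\Omega\cap\rho(A_B)$ converges to a point of $\Omega\cap\sigma(A_B)$, and $\|R_B(\lambda_j)\|\to\infty$. The sequence $M_B(\lambda_j)\Gamma_B$ is bounded, by the uniform boundedness principle. Taking $w=R_C(\lambda_j)h$ with $h\in H$ in \eqref{eq:M}, we see that the sequence $\Gamma_2R_B(\lambda_j)$ is bounded too.

For unit vectors $g,h\in H$ put $u=R_B(\lambda_j)h$ and $v=R_C(\lambda_j)^*g$. Since $A_C^*\subseteq A^*$, we have $v\in D(A^*)$ and $(A^*-\overline{\lambda_j})v=g$, so $v$ is bounded in the graph norm, uniformly in $j$ and $g$. By \eqref{eq:Green},
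\[
(R_B(\lambda_j)h,g)=(h,v)+\bigl(\Gamma_2u,(\Gammat_1-B^*\Gammat_2)v\bigr).
\]
The right side is bounded uniformly in $j$, $g$ and $h$, a contradiction.
\end{proof}

\end{document}
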